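# The Hurewicz problem without regularity of the dominating number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsaban and Zdomskyy constructed in ZFC a Menger, non-Hurewicz set of reals of cardinality $\mathfrak d$ with no perfect subset. We replace the Menger property by $\mathsf S_{\rm fin}(\Gamma,\Omega)$, and hence by the Scheepers property, still in ZFC. This settles the question whether there is a nontrivial Scheepers set of cardinality $\mathfrak d$ when $\mathfrak d$ is singular. The same recursion gives, without any dichotomy, a non-Hurewicz real closed field whose finite powers are all Menger. The field can have cardinality $\mathfrak d$ whenever $\mathfrak d$ is regular or $\mathfrak d=\mathfrak c$. We also weaken the semifilter hypothesis in the Tsaban–Zdomskyy theorem to a necessary and sufficient one.

## 1. Introduction

### Terminology

A *set of reals* is a zero-dimensional separable metrizable space. We identify $P(\omega)$ with the Cantor space and write $\mathrm{Fin}$ for the family of finite subsets of $\omega$. Filters and ultrafilters contain all cofinite sets. For the cardinals $\aleph_1\le\mathfrak b\le\operatorname{cf}(\mathfrak d)\le\mathfrak d\le\mathfrak c$, see [B].

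Let $\mathrm O$ be the class of open covers of a space. We use three subclasses.

- $\Gamma$: infinite covers by proper subsets such that each point lies in all but finitely many members.
- $\Omega$: covers by proper subsets such that each finite set is contained in some member.
- $\mathrm T$: covers such that each point lies in infinitely many members and, for all $x,y$, one of the subfamilies $\{V:x\in V,\ y\notin V\}$ and $\{V:y\in V,\ x\notin V\}$ is finite.

The property $\mathsf S_1(\mathcal A,\mathcal B)$ says that from every sequence of covers in $\mathcal A$ we can select one member of each to obtain a cover in $\mathcal B$. In $\mathsf S_{\rm fin}(\mathcal A,\mathcal B)$ we select finitely many members of each. In $\mathsf U_{\rm fin}(\mathcal A,\mathcal B)$ the given covers have no finite subcovers, and the unions of the finite selections must form a cover in $\mathcal B$.

The *Hurewicz*, *Scheepers* and *Menger* properties are $\mathsf U_{\rm fin}(\mathrm O,\Gamma)$, $\mathsf U_{\rm fin}(\mathrm O,\Omega)$ and $\mathsf U_{\rm fin}(\mathrm O,\mathrm O)$, respectively. Hurewicz implies $\mathsf U_{\rm fin}(\mathrm O,\mathrm T)$. By [JMSS],
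$$\text{all finite powers Menger}\ \Rightarrow\ \mathsf S_{\rm fin}(\Gamma,\Omega)\ \Rightarrow\ \text{Scheepers}\ \Rightarrow\ \text{Menger}.$$

A set $X$ is *$\mathfrak d$-concentrated* if it has a countable subset $Q$ such that $|X\setminus O|<\mathfrak d$ for every open $O\supseteq Q$. Such a set satisfies $\mathsf S_1(\Gamma,\mathrm O)$ [BT], and no set satisfying $\mathsf S_1(\Gamma,\mathrm O)$ has a perfect subset [JMSS].

A *semifilter* is a nonempty family $F$ of infinite subsets of $\omega$ that is closed under almost supersets. Put $[f\le g]=\{n:f(n)\le g(n)\}$, and write $f\le_F g$ if $[f\le g]\in F$. Let $\mathfrak b(F)$ be the least size of a $\le_F$-unbounded subset of $\omega^\omega$. A set of reals satisfies $\mathbf B(F)$ if all its continuous images in $\omega^\omega$ are $\le_F$-bounded. The cofinite filter gives the Hurewicz property, and $F=[\omega]^\omega$ gives the Menger property.

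The semifilter $F$ is *nonmeager-bounding* if, for each $Y\subseteq\omega^\omega$ with $|Y|<\mathfrak b(F)$, the increasing $\le_F$-bounds of $Y$ form a nonmeager set in the space of increasing functions.

### Previous results

Hurewicz asked whether there is a Menger set that is not Hurewicz. A theorem of Chaber and Pol [CP] provides one through the dichotomy "$\mathfrak b<\mathfrak d$ or $\mathfrak b=\mathfrak d$". Every set of size less than $\mathfrak d$ is Menger in all finite powers, so the substantial problem is to find examples of size $\mathfrak d$ without perfect subsets. Tsaban and Zdomskyy [TZ] proved the following.

1. For each nonmeager-bounding semifilter $F$ with $\mathfrak b(F)=\mathfrak d$, there is a $\mathfrak d$-concentrated, non-Hurewicz set of size $\mathfrak d$ satisfying $\mathbf B(F)$. In particular, there is such a Menger set. This is their main theorem, Theorem 3.9.
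2. If $\mathfrak d$ is regular, there is a non-Hurewicz subfield of $\mathbb R$ of size $\mathfrak d$ whose finite powers are Menger (Theorems 4.6 and 6.3).
3. A dichotomy gives such a field of size $\operatorname{cf}(\mathfrak d)$ in ZFC (Corollary 6.4). Their concluding section asks whether the dichotomy can be eliminated.

Pawlikowski, Szewczak and Zdomskyy [PSZ] showed that the finite powers of the scale sets behind (2) satisfy $\mathsf S_1(\Gamma,\Omega)$. Nontrivial sets of size $\mathfrak d$ with Menger finite powers also exist if $\operatorname{cov}(\mathcal M)=\mathfrak c$; see [BT, JMSS].

In ZFC, even the Scheepers property had not been achieved. Kładź-Duda, Szewczak and Zdomskyy [KSZ, §2] record as open whether there is a nontrivial Scheepers set of size at least $\mathfrak d$ when $\mathfrak d$ is singular. Concentration alone does not suffice: if $\mathfrak d\le\mathfrak r$, some $\mathfrak d$-concentrated sets are not Scheepers [STZ, proof of Theorem 2.1].

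### New results

**Theorem A.** In ZFC there is a $\mathfrak d$-concentrated set of reals of cardinality $\mathfrak d$ that satisfies $\mathsf S_{\rm fin}(\Gamma,\Omega)$ but not $\mathsf U_{\rm fin}(\mathrm O,\mathrm T)$. In particular, it is Scheepers, is not Hurewicz, and has no perfect subset.

This strengthens the solution of the Hurewicz problem in (1) and answers the question in [KSZ].

**Theorem B.** There are an ultrafilter $U$ with $\mathfrak b(U)=\operatorname{cf}(\mathfrak d)$ and a real closed field $K\subseteq\mathbb R$ such that all finite powers of $K$ satisfy $\mathbf B(U)$ and $\mathsf S_1(\Gamma,\Omega)$, while $K$ fails $\mathsf U_{\rm fin}(\mathrm O,\mathrm T)$. Moreover:

1. such a field of cardinality $\operatorname{cf}(\mathfrak d)$ is obtained with no dichotomy in its construction or verification;
2. if $\mathfrak d=\mathfrak c$, whether regular or singular, there is such a field of cardinality $\mathfrak d$.

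What is new in B(1) is the uniform proof, which removes the dichotomy from (3).

**Theorem C.** Let $F$ be a semifilter with $\mathfrak b(F)=\mathfrak d$. Then $F$ is nonmeager if and only if there is a $\mathfrak d$-concentrated, non-Hurewicz set of cardinality $\mathfrak d$ satisfying both $\mathbf B(F)$ and $\mathsf S_{\rm fin}(\Gamma,\Omega)$.

The hypothesis $\mathfrak b(F)=\mathfrak d$ cannot be omitted: in the Cohen model there is a nonmeager filter $F$ for which $\mathbf B(F)$ is the Hurewicz property.

We do not settle whether a set of size $\mathfrak d$ with *all finite powers* Menger must exist when $\operatorname{cf}(\mathfrak d)<\mathfrak d<\mathfrak c$.

### Method

We first build a set of size $\operatorname{cf}(\mathfrak d)$ whose points have long common gaps. We then reach size $\mathfrak d$ by adding subsets of these points. Subsets inherit gaps, so only $\operatorname{cf}(\mathfrak d)$ gap patterns have to be handled.

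The recursion refines Canjar's construction [C] of an ultrafilter with $\mathfrak b(U)=\operatorname{cf}(\mathfrak d)$. A related refinement under $\mathfrak d\le\mathfrak r$ appears in [STZ, §2.2]. Attaching sets to the points of an unbounded family was used to produce Menger sets in [STZ, §2.3], following Szewczak and Tsaban. The use of gaps goes back to Galvin and Miller; see [T].

## 2. The construction

Throughout, $\lambda=\operatorname{cf}(\mathfrak d)$, and $(\delta_i)_{i<\lambda}$ is an increasing cofinal sequence of infinite ordinals below $\mathfrak d$. Intervals are intervals of integers. For infinite $A\subseteq\omega$, let $\nu_A(n)=\min\{a\in A:a\ge n\}$.

For $x\subseteq\omega$ and $g\in\omega^\omega$, define the *gap set*
$$G(x,g)=\{n:x\cap[n,g(n)]=\emptyset\}.$$
If $x\subseteq s$, then $G(s,g)\subseteq G(x,g)$. If $g\le^*f$, then $G(x,f)\subseteq^*G(x,g)$.

**Lemma 1.** Let $E$ be a family of fewer than $\mathfrak d$ nondecreasing functions $e$ with $e(n)>n$ for all $n$. There is a sequence $0=p_0<p_1<\cdots$ such that each $e\in E$ satisfies $e(p_m)\le p_{m+1}$ for infinitely many $m$.

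*Proof.* Write $e^m$ for the $m$-th iterate of $e$. There are fewer than $\mathfrak d$ functions $m\mapsto e^m(k)$, for $e\in E$ and $k\in\omega$. Choose an increasing $p$ with $p_0=0$ that is dominated by none of them. If $p_{m+1}<e(p_m)$ for all $m\ge m_0$, then $p_m\le e^m(p_{m_0})$ for all $m\ge m_0$, a contradiction. ∎

The next lemma is what removes the dichotomy. The middle of its proof is a standard argument about ultrafilters with fewer than $\mathfrak d$ generators; compare [BM].

**Lemma 2.** Let $W$ be an ultrafilter, and let $\mathcal B\subseteq W$ have size less than $\mathfrak d$. There is $\mathcal R\subseteq W$ with $|\mathcal R|<\lambda$ such that, for each $B\in\mathcal B$, the set $B\setminus R$ is infinite for some $R\in\mathcal R$.

*Proof.* Suppose not. Considering one-element families $\mathcal R$, we see that each member of $W$ almost contains a member of $\mathcal B$.

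Write a dominating family of increasing functions as $\bigcup_{i<\lambda}D_i$, with $|D_i|<\mathfrak d$. Choose an increasing $h_i$ that is dominated by no $f\circ\nu_B$ with $f\in D_i$ and $B\in\mathcal B$.

Fix $f\in D_i$. For each $B\in\mathcal B$, infinitely many $n$ satisfy
$$f(\nu_B(n))<h_i(n)\le h_i(\nu_B(n)).$$
Thus $[f<h_i]$ has infinite intersection with every member of $\mathcal B$, and so it belongs to $W$. It therefore almost contains some $B\in\mathcal B$, which gives $f\le f\circ\nu_B\le^*h_i\circ\nu_B$.

It follows that $\{h_i\circ\nu_B:i<\lambda,\ B\in\mathcal B\}$ is dominating. Since $|\mathcal B|<\mathfrak d$, we get $\lambda=\mathfrak d$, and hence $|\mathcal B|<\lambda$. Split each $B\in\mathcal B$ into two infinite pieces, and let $R_B$ be the piece in $W$. The family $\{R_B:B\in\mathcal B\}$ contradicts our supposition. ∎

**Proposition 3.** Let $\mathcal C$ be a family of at most $\mathfrak d$ subsets of $\omega^\omega$, each of size less than $\mathfrak d$. There are an ultrafilter $U$ and nonempty families $S_i$ ($i<\lambda$) of infinite coinfinite subsets of $\omega$, with $|S_i|<\lambda$, such that:

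- **(a)** $\mathfrak b(U)=\lambda$, and every member of $\mathcal C$ is $\le_U$-bounded;
- **(b)** for each $g\in\omega^\omega$ there is $i<\lambda$ such that $G(s,g)\in U$ for all $s\in\bigcup_{j\ge i}S_j$;
- **(c)** for each $g\in\omega^\omega$ there is $s\in\bigcup_iS_i$ such that $G(s,g)$ and $G(\omega\setminus s,g)$ are both infinite.

*Proof.* Add to $\mathcal C$ the singletons of a dominating family of size $\mathfrak d$. Passing to majorants, assume that all functions involved are strictly increasing. Enumerate $\mathcal C=\{C_\alpha:\alpha<\mathfrak d\}$. Let $D_i$ be the closure under finite maxima of
$$\{\mathrm{id}\}\cup\bigcup\{C_\alpha:\alpha<\delta_i,\ |C_\alpha|\le|\delta_i|\}.$$
The sets $D_i$ increase and have size less than $\mathfrak d$. Each $C_\alpha$ is contained in one of them.

We recursively define an increasing sequence of families $\mathcal A_i$ of infinite sets. Each will be closed under finite intersections and have size less than $\mathfrak d$.

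At stage $i$, put $\mathcal A=\{\omega\}\cup\bigcup_{j<i}\mathcal A_j$. Since $i<\operatorname{cf}(\mathfrak d)$, we have $|\mathcal A|<\mathfrak d$. Apply Lemma 1 to the functions
$$n\mapsto f(\nu_A(n))+1\qquad(A\in\mathcal A,\ f\in D_i)$$
to obtain $(p_m)$. For $p_m\le n<p_{m+1}$, put $\pi_i(n)=m$ and $h_i(n)=p_{m+1}$.

Each set $A\cap[f<h_i]$, with $A\in\mathcal A$ and $f\in D_i$, is infinite. Indeed, whenever $f(\nu_A(p_m))<p_{m+1}$, the number $n=\nu_A(p_m)$ satisfies $p_m\le n\le f(n)<p_{m+1}$, and so lies in this set. These sets are also closed under finite intersections. Choose an ultrafilter $V_i$ containing them.

Apply Lemma 2 to
$$W=\{R:\pi_i^{-1}[R]\in V_i\},\qquad
\mathcal B=\bigl\{\pi_i\bigl[[f<h_i]\bigr]:f\in D_i\bigr\},$$
obtaining $\mathcal R_i$. Discard its cofinite members. This preserves the conclusion of Lemma 2, so $\mathcal R_i\ne\emptyset$. Put
$$S_i=\{\omega\setminus\pi_i^{-1}[R]:R\in\mathcal R_i\}.$$
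Let $\mathcal A_i\subseteq V_i$ be the closure under finite intersections of
$$\mathcal A\cup\{[f<h_i]:f\in D_i\}\cup\{\pi_i^{-1}[R]:R\in\mathcal R_i\}.$$
This completes the recursion. Let $U$ be an ultrafilter containing every $\mathcal A_i$.

(a) The function $h_i$ is a $\le_U$-bound of $D_i$, so every member of $\mathcal C$ is bounded. Any family of fewer than $\lambda$ functions is dominated by members of a single $D_i$, so $\mathfrak b(U)\ge\lambda$. For every $g$ we have $[g<h_i]\in U$ for some $i$. Thus $\{h_i:i<\lambda\}$ is $\le_U$-unbounded.

(b) Choose $i$ and $f\in D_i$ with $g\le^*f$. Let $j\ge i$ and $s=\omega\setminus\pi_j^{-1}[R]$, where $R\in\mathcal R_j$. If $f(n)<h_j(n)$, then $[n,f(n)]$ lies in a single fibre of $\pi_j$. Hence
$$G(s,g)\supseteq^*G(s,f)\supseteq[f<h_j]\cap\pi_j^{-1}[R]\in U.$$

(c) With the same $i$ and $f$, choose $R\in\mathcal R_i$ such that $\pi_i\bigl[[f<h_i]\bigr]\setminus R$ is infinite. Put $s=\omega\setminus\pi_i^{-1}[R]$. Infinitely many intervals $[n,f(n)]$ are contained in $s$, so $G(\omega\setminus s,g)$ is infinite. The set $G(s,g)$ is infinite by the proof of (b). ∎

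### The two sets

Fix in advance sets $Y_i\subseteq P(\omega)$ with $|Y_i|=|\delta_i|$. Apply Proposition 3. The family $\mathcal C$ may be empty except in the proof of Theorem B(2).

Choose $s_i\in S_i$. Let $\theta_i:P(\omega)\to P(s_i)$ be the homeomorphism induced by the increasing enumeration of $s_i$. Define
$$Z_i=\mathrm{Fin}\cup\bigcup_{j<i}S_j,\qquad
X_i=Z_i\cup\bigcup_{j<i}\theta_j[Y_j],\qquad
T_i=\bigcup_{j\ge i}S_j,$$
and put
$$Z=\bigcup_{i<\lambda}Z_i,\qquad X=\bigcup_{i<\lambda}X_i.$$

We have $|Z_i|<\lambda$, $|X_i|<\mathfrak d$ and $|T_i|\le\lambda$. By (b), applied to $g=\nu_s$, an infinite set $s$ belongs to only boundedly many $S_i$. Hence $|Z|=\lambda$ and
$$|X|=\lambda\cdot\sup_{i<\lambda}|\delta_i|=\mathfrak d.$$
No member of $X$ is cofinite, and
$$\text{each member of }X\setminus X_i\text{ is a subset of a member of }T_i.\tag{1}$$

## 3. Failure of the Hurewicz property

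**Lemma 4.** Let $Z\subseteq M\subseteq X$. A space $K$ containing $M$ as a closed subspace does not satisfy $\mathsf U_{\rm fin}(\mathrm O,\mathrm T)$.

*Proof.* For $m\ge n$, let
$$O^n_m=K\setminus\{x\in M:[n,m]\subseteq x\}.$$
For fixed $n$, these sets form an increasing open cover of $K$, because no member of $M$ is cofinite. There is no finite subcover, because $\mathrm{Fin}\subseteq M$.

Suppose that unions of finite selections from these covers form a cover in $\mathrm T$. That cover is infinite. So there are an infinite $N\subseteq\omega$ and numbers $h(n)\ge n$, for $n\in N$, such that the sets $O^n_{h(n)}$ are distinct members of it. For $x\in M$, put
$$W(x)=\{n\in N:x\notin O^n_{h(n)}\}=\{n\in N:[n,h(n)]\subseteq x\}.$$

We claim that for any infinite $N_0,N_1\subseteq N$, some $W(x)$ splits both $N_0$ and $N_1$ into two infinite parts. Let $g(n)=\max_{t<2}h(\nu_{N_t}(n))$, and take $x\in Z$ from Proposition 3(c). If $n\in G(x,g)$, then $\nu_{N_t}(n)\notin W(x)$ for both $t$. If $n\in G(\omega\setminus x,g)$, then $\nu_{N_t}(n)\in W(x)$ for both $t$. This proves the claim.

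Choose $x$ such that $W(x)$ splits $N$. Then choose $y$ such that $W(y)$ splits both $W(x)$ and $N\setminus W(x)$. The sets $W(x)\setminus W(y)$ and $W(y)\setminus W(x)$ are both infinite, contrary to the definition of $\mathrm T$. ∎

## 4. Finite powers

The next lemma extends the results on powers of ultrafilter scale sets in [TZ, PSZ]. Here the initial segments may be larger than $\mathfrak b(U)$. We write $P(n)$ for the power set of $\{0,\dots,n-1\}$.

**Lemma 5.** Let $U$ be a filter, and let $M=\bigcup_{i<\lambda}M_i\subseteq P(\omega)$ be an increasing union with $\mathrm{Fin}\subseteq M_0$. Assume:

- **(i)** for all $i$ and $k$, every Borel map $M_i^k\to\omega^\omega$ has $\le_U$-bounded range;
- **(ii)** for each $g$ there is $i$ such that $G(x,g)\in U$ for all $x\in M\setminus M_i$.

Then every finite power of $M$ satisfies $\mathbf B(U)$ and $\mathsf S_1(\Gamma,\mathrm O)$.

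*Proof.* Fix $k\ge1$. Call a family $(O^n_m)_{n,m\in\omega}$ of open subsets of $M^k$ an *array* if, for each $n$, every point belongs to $O^n_m$ for all but finitely many $m$.

**Claim.** For each array and each $i<\lambda$, there are $h\in\omega^\omega$ and $i'\ge i$ such that
$$\{n:\bar x\in O^n_{h(n)}\}\in U$$
whenever $\bar x\in M^k$ has no coordinate in $M_{i'}\setminus M_i$.

For $J\subseteq k$, write points of $M^k$ as pairs in $M^J\times M^{k\setminus J}$. For $\bar y\in M_i^J$, let $\varphi_J(\bar y)(n)$ be the least $m_0$ such that
$$(\bar y,\bar s)\in O^n_m\quad\text{for all }m\ge m_0\text{ and all }\bar s\in P(n)^{k\setminus J}.$$
The finitely many maps $\varphi_J$ are Borel. By (i), their ranges have a common $\le_U$-bound $h$.

Next, let $\psi_J(\bar y)(n)$ be the least $l\ge n$ with the following property: whenever $\bar s\in P(n)^{k\setminus J}$ and $(\bar y,\bar s)\in O^n_{h(n)}$, every point of $M^k$ that agrees coordinatewise with $(\bar y,\bar s)$ on $[0,l]$ lies in $O^n_{h(n)}$.

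Such an $l$ exists by openness. For fixed $n$ and $l$, the property is a finite Boolean combination of open conditions on $\bar y$, so $\psi_J$ is Borel. Let $g$ be a common $\le_U$-bound of the ranges of the maps $\psi_J$. Take $i'\ge i$ as in (ii) for $g$.

Suppose $\bar x$ has no coordinate in $M_{i'}\setminus M_i$. Put $J=\{t:x_t\in M_i\}$ and $\bar y=\bar x\restriction J$. Then
$$[\varphi_J(\bar y)\le h]\cap[\psi_J(\bar y)\le g]\cap\bigcap_{t\notin J}G(x_t,g)\in U.$$
For $n$ in this set, put $s_t=x_t\cap[0,n)$ for $t\notin J$. The point $(\bar y,\bar s)$ lies in $O^n_{h(n)}$ and agrees with $\bar x$ on $[0,g(n)]$. Hence $\bar x\in O^n_{h(n)}$, proving the claim.

Now take $k+1$ arrays and apply the claim to them successively. This gives $0=i_0\le\dots\le i_{k+1}$ and functions $h_0,\dots,h_k$. The $k$ coordinates of any $\bar x$ miss one of the $k+1$ disjoint sets $M_{i_{t+1}}\setminus M_{i_t}$. For that $t$, the conclusion of the claim holds for $\bar x$, the $t$-th array and $h_t$.

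Given a continuous $\Psi:M^k\to\omega^\omega$, take every array to be $O^n_m=\{\bar x:\Psi(\bar x)(n)\le m\}$. Then $\max_t h_t$ is a $\le_U$-bound of $\Psi[M^k]$. This proves $\mathbf B(U)$.

Given a sequence of covers in $\Gamma$, pass to countably infinite subcovers and divide the sequence into $k+1$ arrays. The functions $h_t$ select one member of each cover, and the selected sets cover $M^k$. This proves $\mathsf S_1(\Gamma,\mathrm O)$. ∎

We also need a standard observation.

**Lemma 6.** If all finite powers of a space $M$ satisfy $\mathsf S_1(\Gamma,\mathrm O)$, then they all satisfy $\mathsf S_1(\Gamma,\Omega)$.

*Proof.* The hypothesis passes to finite powers, so it suffices to treat $M$. Let $\mathcal U_n\in\Gamma$ for $n\in\omega$, and partition $\omega$ into infinite sets $N_k$, $k\ge1$. The families $\{O^k:O\in\mathcal U_n\}$ are covers of $M^k$ in $\Gamma$. Choose $O_n\in\mathcal U_n$, for $n\in N_k$, such that the sets $(O_n)^k$ cover $M^k$. Then $\{O_n:n\in\omega\}\in\Omega$. ∎

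## 5. Proof of Theorem A

We use the set $X$ of Section 2. It has size $\mathfrak d$, and it fails $\mathsf U_{\rm fin}(\mathrm O,\mathrm T)$ by Lemma 4.

Since $P(k)$ is finite, every open set $O\subseteq X$ containing $P(k)$ satisfies
$$\{x\in X:x\cap[k,l]=\emptyset\}\subseteq O\quad\text{for all sufficiently large }l.\tag{2}$$

Let $O\supseteq\mathrm{Fin}$ be open in $X$. By (2), there is $g$ such that $O$ contains every $x\in X$ with $G(x,g)\ne\emptyset$. Proposition 3(b) and (1) give $X\setminus O\subseteq X_i$ for some $i$. Hence $X$ is $\mathfrak d$-concentrated.

If $\mathfrak d$ is regular, then $|X_i|<\mathfrak b(U)$, so hypothesis (i) of Lemma 5 holds for the sets $X_i$. Hypothesis (ii) follows from Proposition 3(b) and (1). By Lemmas 5 and 6, $X$ satisfies $\mathsf S_1(\Gamma,\Omega)$, and therefore $\mathsf S_{\rm fin}(\Gamma,\Omega)$.

The following proposition completes the proof.

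**Proposition 7.** If $\mathfrak d$ is singular, then $X$ satisfies $\mathsf S_{\rm fin}(\Gamma,\Omega)$. It also satisfies $\mathbf B(F)$ for every semifilter $F$ with $\mathfrak b(F)=\mathfrak d$.

*Proof.* Let $\mathcal U_n\in\Gamma$ be covers of $X$. For each $n$, choose distinct sets $V^n_k\in\mathcal U_n$, $k\in\omega$, with $P(k)\subseteq V^n_k$. Every finite subset of $X$ is contained in $V^n_k$ for all sufficiently large $k$.

By (2), there is $g\in\omega^\omega$ such that, for all $x\in X$,
$$n\le k\ \text{ and }\ k\in G(x,g)\quad\Longrightarrow\quad x\in V^n_k.\tag{3}$$
Choose $i$ such that $G(s,g)\in U$ for all $s\in T_i$.

Let $A\subseteq X_i$ and $H\subseteq T_i$ be finite. The set $\bigcap_{s\in H}G(s,g)$ belongs to $U$, so it is infinite. We can therefore define
$$f_{A,H}(n)=\min\Bigl\{k\ge n:\ A\subseteq V^n_k\ \text{ and }\ k\in\bigcap_{s\in H}G(s,g)\Bigr\}.$$
By (3), for every $n$,
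$$A\cup\bigcup_{s\in H}\bigl(X\cap P(s)\bigr)\subseteq V^n_{f_{A,H}(n)}.\tag{4}$$

There are at most $|X_i|\cdot\lambda<\mathfrak d$ pairs $(A,H)$. Choose $h$ that is dominated by none of the functions $f_{A,H}$, and select
$$\mathcal V_n=\{V^n_k:k\le h(n)\}\subseteq\mathcal U_n.$$
By (1), each finite subset of $X$ is contained in the left side of (4) for some pair $(A,H)$. For some $n$ we have $f_{A,H}(n)\le h(n)$, and then the right side of (4) belongs to $\mathcal V_n$. Thus $\bigcup_n\mathcal V_n\in\Omega$.

For the second assertion, let $\Psi:X\to\omega^\omega$ be continuous. By (2), there is $g$ such that $\Psi(x)(n)\le g(k)$ whenever $n\le k$ and $k\in G(x,g)$. Choose $i$ as in Proposition 3(b) for this $g$. If $x\in X$ and $x\subseteq s\in T_i$, then $\Psi(x)\le g\circ\nu_{G(s,g)}$ pointwise. So every member of $\Psi[X]$ is pointwise below a member of
$$\Psi[X_i]\cup\{g\circ\nu_{G(s,g)}:s\in T_i\}.$$
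This family has size less than $\mathfrak d=\mathfrak b(F)$. Hence it is $\le_F$-bounded, and so is $\Psi[X]$. ∎

## 6. Proof of Theorem B

As in [TZ], use von Neumann's theorem [vN] to identify $P(\omega)$ with a Cantor set $C\subseteq\mathbb R$ that is algebraically independent over $\mathbb Q$. For an infinite proper subset $M$ of $C$, let $K(M)$ be the field of real numbers algebraic over $\mathbb Q(M)$.

This field is real closed and has size $|M|$. Algebraic independence gives $K(M)\cap C=M$. Hence $M$ is closed in $K(M)$. Also, $K(M)$ is a proper subfield of $\mathbb R$, so it is zero-dimensional.

**Lemma 8.** Let $U$ be a filter. If all finite powers of $M$ satisfy $\mathbf B(U)$ and $\mathsf S_1(\Gamma,\mathrm O)$, then all finite powers of $K(M)$ satisfy $\mathbf B(U)$ and $\mathsf S_1(\Gamma,\Omega)$.

*Proof.* A real number belongs to $K(M)$ exactly when it is a simple root of $p(\bar u,t)$ for some $k\ge1$, some $p\in\mathbb Q[u_1,\dots,u_k,t]$ and some $\bar u\in M^k$. For the forward direction, clear denominators in its minimal polynomial.

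By the implicit function theorem and second countability, the set
$$\{(\bar u,t)\in\mathbb R^{k+1}:p(\bar u,t)=0,\ \partial_tp(\bar u,t)\ne0\}$$
is a countable union of graphs of continuous functions on closed boxes. Thus $K(M)$ is a countable union of continuous images of closed subsets of finite powers of $M$. The same is then true of each finite power of $K(M)$.

Both $\mathbf B(U)$ and $\mathsf S_1(\Gamma,\mathrm O)$ pass to closed subsets and continuous images [TZ, JMSS]. They also pass to countable unions. For $\mathbf B(U)$, dominate the countably many bounds. For $\mathsf S_1(\Gamma,\mathrm O)$, divide the sequence of covers into infinitely many subsequences. Now apply Lemma 6. ∎

**Part (1).** Since $|Z_i|<\lambda=\mathfrak b(U)$, hypothesis (i) of Lemma 5 holds for the sets $Z_i$. Hypothesis (ii) follows from Proposition 3(b). By Lemmas 5, 8 and 4, the field $K(Z)$ is as required.

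**Part (2).** Assume $\mathfrak d=\mathfrak c$. In Section 2, let $\mathcal C$ consist of the ranges of all Borel maps
$$Y_{j_1}\times\dots\times Y_{j_k}\to\omega^\omega\qquad(k\ge1,\ j_1,\dots,j_k<\lambda).$$
Each range has size less than $\mathfrak d$. There are at most $\mathfrak c=\mathfrak d$ such maps, so Proposition 3 applies.

The set $X_i$ is a union of fewer than $\lambda$ continuous images of sets $Y_j$: the sets $\theta_j[Y_j]$ for $j<i$, and the singletons of $Z_i$. Hence the range of a Borel map $X_i^k\to\omega^\omega$ is a union of fewer than $\lambda$ members of $\mathcal C$. Each of these is $\le_U$-bounded. Since $\mathfrak b(U)=\lambda$ and $\le_U$ is transitive, their union is $\le_U$-bounded.

This verifies hypothesis (i) of Lemma 5 for the sets $X_i$. Hypothesis (ii) follows from Proposition 3(b) and (1). By Lemmas 5, 8 and 4, the field $K(X)$ is as required. ∎

## 7. Proof of Theorem C

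We use three results from [TZ].

- **(F1)** If $H$ is a meager semifilter, every $\le_H$-bounded set of increasing functions is $\le^*$-bounded. Consequently, $\mathbf B(H)$ is the Hurewicz property. (Lemma 2.26, with Talagrand's characterization of meager semifilters.)
- **(F2)** If $H$ is a nonmeager semifilter and $g$ is increasing, the increasing functions $h$ with $g\le_Hh$ form a nonmeager set. (Corollary 3.4.)
- **(F3)** Suppose $\mathfrak d$ is regular and $F$ is nonmeager-bounding with $\mathfrak b(F)=\mathfrak d$. Then there is a $\mathfrak d$-concentrated, non-Hurewicz set of size $\mathfrak d$ that satisfies $\mathbf B(F)$ and has all finite powers Menger. (This is the scale set constructed in the proof of Theorem 9.1.)

The next lemma was noted in [TZ, Remark 3.8] under the hypotheses $\mathfrak b=\mathfrak d$ or $\mathfrak u<\mathfrak g$. It holds in ZFC.

**Lemma 9.** Every nonmeager semifilter $F$ is nonmeager-bounding.

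*Proof.* Let $Y\subseteq\omega^\omega$ be nonempty with $|Y|<\mathfrak b(F)$. We may assume that $Y$ consists of increasing functions and is closed under finite maxima. Let $g$ be an increasing $\le_F$-bound of $Y$. The sets $[f\le g]$, for $f\in Y$, are closed under finite intersections, so they generate a filter $H\subseteq F$.

Suppose $H$ is nonmeager. Every $h$ with $g\le_Hh$ is a $\le_H$-bound of $Y$, hence a $\le_F$-bound. Apply (F2) to $H$.

Suppose $H$ is meager. By (F1), $Y$ has an increasing $\le^*$-bound $g_0$. Every $h$ with $g_0\le_Fh$ is a $\le_F$-bound of $Y$. Apply (F2) to $F$. ∎

Now let $\mathfrak b(F)=\mathfrak d$. If $F$ is meager, (F1) rules out the required set. If $F$ is nonmeager, use Lemma 9 and (F3) when $\mathfrak d$ is regular, and Theorem A with Proposition 7 when $\mathfrak d$ is singular. This proves the equivalence in Theorem C. The next proposition proves its last assertion.

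**Proposition 10.** Let $V\models\mathrm{CH}$, and let $\mathbf G$ be generic for $\operatorname{Fn}(\omega_2\times\omega,\omega)$. In $V[\mathbf G]$, let $F$ be the filter generated by an ultrafilter of $V$. Then $F$ is nonmeager, and $\mathbf B(F)$ is the Hurewicz property.

*Proof.* Ultrafilters are nonmeager, and Cohen forcing preserves nonmeagerness of ground-model sets. So $F$ is nonmeager.

Hurewicz implies $\mathbf B(F)$. For the converse, it suffices to show that every $\le^*$-unbounded $Y\subseteq\omega^\omega$ has a $\le_F$-unbounded continuous image.

Take a name $\dot Y$ that is forced to be unbounded. To each nice name $\dot g$ for an element of $\omega^\omega$, assign a nice name forced to belong to $\dot Y$ and not to be dominated by $\dot g$. Nice names have countable support, and by CH each $\beta<\omega_2$ supports at most $\aleph_1$ of them. Hence there is $\alpha<\omega_2$ of cofinality $\omega_1$ such that the names supported by $\alpha$ are closed under this assignment.

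Put $V'=V[\mathbf G\restriction\alpha]$. Evaluating the assigned names gives a set $Y'\subseteq Y$ that belongs to $V'$ and is unbounded in $V'$.

Let $c\in\omega^\omega$ be the $\alpha$-th Cohen real. The map $f\mapsto f\circ c$ is continuous. Suppose that $h$ is a $\le_F$-bound of its image of $Y$. Choose a countable $J\subseteq\omega_2\setminus\alpha$, with $\alpha\in J$, such that $h$ has a name $\dot h\in V'$ for the countable forcing $\mathbb P=\operatorname{Fn}(J\times\omega,\omega)$.

Work in $V'$. For $q\in\mathbb P$ and $n$ with $(\alpha,n)\notin\operatorname{dom}q$, define $k_{q,n}\in\omega^\omega$ as follows. For each $m$, choose an extension of $q$ that forces $\dot c(n)=m$ and decides $\dot h(n)$. Let $k_{q,n}(m)$ be the decided value.

Let $f\in Y'$. Since $f\circ c\le_Fh$, there are an infinite $A\in V$ and $q\in\mathbb P$ such that
$$q\Vdash(\forall n\in A)\ f(\dot c(n))\le\dot h(n).$$
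Choose $n\in A$ with $(\alpha,n)\notin\operatorname{dom}q$. Then $f(m)\le k_{q,n}(m)$ for all $m$. There are only countably many functions $k_{q,n}$, so $Y'$ is bounded in $V'$, a contradiction. ∎
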